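\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\P{\mathrm{P}}
\def\E{\mathrm{E}}
\def\var{\mathrm{Var}}
\def\cov{\mathrm{Cov}}
\def\d{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\Ind{\mathbf{1}}
\def\bX{\boldsymbol{X}}
\def\bZ{\boldsymbol{Z}}
\def\bW{\boldsymbol{W}}
\def\bV{\boldsymbol{V}}
\def\bv{\boldsymbol{v}}
\def\bw{\boldsymbol{w}}
\def\bz{\boldsymbol{z}}
\def\tY{\widetilde{Y}}
\def\barY{\overline{Y}}
\def\tT{\widetilde{T}}
\def\fq{\mathfrak{q}}
\def\fo{\mathfrak{o}}
\def\calB{\mathcal{B}}
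\def\calF{\mathcal{F}}
\def\calV{\mathcal{V}}
\def\conD{\stackrel{\mathcal D}{\to}}
\allowdisplaybreaks

\begin{document}

\title{\LARGE A short proof of the central limit theorem for Azadkia--Chatterjee's conditional graph correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azadkia and Chatterjee's statistic $T_n$ measures conditional dependence by comparing ranks along two nearest neighbor graphs. Gao, Han, and Li recently proved a central limit theorem for it under general dependence, with a closed-form variance. Their proof builds on the limit theory of Lin and Han and on a long term-by-term evaluation of the covariance between the two graphs. We give a short proof from classical tools. Each rank sum is split into an i.i.d.\ sum and a conditionally centered graph term. One local Poisson limit shows that the graph terms are asymptotically uncorrelated with each other and with the i.i.d.\ sums, and the martingale central limit theorem gives normality. No continuity of the covariate density or of the regression functions is needed.
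\end{abstract}

\section{Introduction}\label{sec:intro}

Let $O_i=(\bX_i,Y_i,\bZ_i)$, $i=1,\dots,n$, be independent copies of $O=(\bX,Y,\bZ)\in\R^p\times\R\times\R^q$, where $p,q\ge1$ and $Y$ has a continuous law $\P_Y$. To quantify how much $\bX$ says about $Y$ once $\bZ$ is known, \citet{AC} proposed
\[
T=\frac{\tau}{\kappa}:=\frac{\int \E\big[\var\{\P(Y\ge t\mid \bX,\bZ)\mid \bZ\}\big]\d\P_Y(t)}{\int \E\big[\var\{\Ind(Y\ge t)\mid \bZ\}\big]\d\P_Y(t)} .
\]
This ratio is $0$ exactly under conditional independence, and $1$ exactly when $Y$ is a function of $(\bX,\bZ)$. Write $R_i$ for the rank of $Y_i$, and $M(i)$ and $N(i)$ for the indices of the Euclidean nearest neighbors (NNs) of $\bW_i:=(\bX_i,\bZ_i)$ and of $\bZ_i$. Put
\[
A_n^M=\frac1{n^2}\sum_{i=1}^n R_i\wedge R_{M(i)},\qquad A_n^N=\frac1{n^2}\sum_{i=1}^n R_i\wedge R_{N(i)},\qquad \kappa_n=\frac{n+1}{2n}-A_n^N .
\]
Their estimator of $T$ is $T_n=(A_n^M-A_n^N)/\kappa_n$. Since $\kappa_n\to\kappa$ almost surely, its fluctuations are governed by
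\begin{equation}\label{eq:tT}
\tT_n:=\kappa_n(T_n-T)=A_n^M-(1-T)A_n^N-\frac{n+1}{2n}\,T .
\end{equation}

The main theorem of \citet[Theorem 4.1]{GHL} is a central limit theorem (CLT) for $\tT_n$ with an explicit limiting variance. Its proof imports the H\'ajek representation and variance calculations of \citet{LH}, two-graph estimates of \citet{SDH}, and the normal approximation theorem of \citet{C08}. On top of these, the covariance of $A_n^M$ and $A_n^N$ is evaluated through eleven limit lemmas and eighteen auxiliary ones.

This paper proves the same theorem from two lemmas on nearest neighbor graphs (NNGs), without any of those imported results. Specifically:
\begin{enumerate}[label=(\roman*)]
\item we obtain the CLT and all the closed forms under weaker assumptions (Theorem~\ref{thm:main});
\item we identify the cross-covariance as the covariance of two explicit functions of a single observation, which explains its nine-term formula;
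\item as a by-product, we show that the limiting variance is positive if and only if $T<1$ (Corollary~\ref{cor:pos}).
\end{enumerate}

\subsection{Related literature}

The theorem is due to \citet{GHL}, and we know of no other proof of it. Several of our ideas have precedents.
\begin{enumerate}[label=(\roman*)]
\item \citet{LH} proved the CLT for a single graph under dependence. They found the rank correction $h$ used below, and showed that conditional means along an edge may be replaced by their diagonal values. Our Step (1) reproves and refines these facts. \citet{SDH} treated the case where $Y$ is independent of $(\bX,\bZ)$.
\item Discarding nearest neighbor remainders by the Efron--Stein inequality goes back at least to \citet{DGLW}. For the scalar-covariate coefficient of \citet{C21}, \citet{Kroll} combines it with Lusin's theorem. The degree bound and the approximation argument in Lemma~\ref{lem:stab}(i) are those of \citet{Stone}.
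\item Forming a martingale by revealing covariates before outcomes is the device of \citet{AI} for matching estimators. \citet{CGP} use martingales for rank estimators with a scalar covariate.
\item The constants $\fq_d$ and $\fo_d$ below come from \citet{Devroye} and \citet{Henze}. Poisson coupling at Lebesgue points is a standard method in geometric probability; see \citet{PY}. Lemma~\ref{lem:local} gives a common proof of weighted versions of these limits and of two-graph limits like those in \citet[Lemma 7.4]{SDH} and \citet[Lemmas 2.2 and 2.3]{GHL}.
\item For one graph, the pieces of our variance formula have close relatives. \citet{CNB} obtain an in-degree term and a mutual-edge term under conditional mean independence. \citet{DH} compare the one-graph variance with the semiparametric efficiency bound, and our function $\ell$ has the form of the influence functions in that literature.
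\end{enumerate}

\subsection{Technical ingredients}

The saving comes from centering before computing any covariance. In the Hilbert space $L^2(\P_Y)$, the edge weight $F_Y(Y_i\wedge Y_j)$ is an inner product. Expanding it around the conditional means leaves a graph term built from two kinds of centered variables, one attached to vertices and one to edges. By orthogonality, the covariance of the two graph terms reduces to two expectations at a single vertex.

Both expectations tend to zero for the same reason. The edges of $M$ at a vertex are decided inside a ball of radius of order $n^{-1/(p+q)}$. The edges of $N$ are decided inside a slab of width of order $n^{-1/q}$, which takes up a vanishing fraction of that ball. The two neighborhoods are therefore asymptotically independent.

The centering also gives normality. If we reveal all the $\bZ_i$, then all the $\bX_i$, then all the $Y_i$, each graph is known before its term starts to fluctuate. The martingale increments are then bounded and local.

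\subsection{Paper organization and notation}

\paragraph*{Paper organization.} Section~\ref{sec:NNG} states the two lemmas on NNGs, and Section~\ref{sec:theory} states the CLT. Appendices~\ref{app:lemmas}--\ref{app:cor} contain the proofs.

\paragraph*{Notation.} To treat both graphs at once, $(J,\bV,d)$ stands for either $(M,\bW,p+q)$ or $(N,\bZ,q)$. Objects that depend on this choice receive a superscript $M$ or $N$ when necessary. The edges of the graph $J$ are $i\to J(i)$, and $J'(i)$ indexes the second NN of $\bV_i$. We set
\[
D_i=\#\{j:J(j)=i\},\qquad I_i=\Ind\{J(J(i))=i\},\qquad \calV=\sigma(\bV_1,\dots,\bV_n).
\]
The Euclidean norm is $|\cdot|$, while $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\P_Y)$. We write $\calB(\bv,r)$ for a ball, $\lambda$ for Lebesgue measure, $\omega_d$ for the volume of the unit ball, and $F_Y$ for the distribution function of $Y$. All functions are measurable, and $C$ denotes constants that do not depend on $n$.

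\section{Probabilistic results on NNGs}\label{sec:NNG}

In this section $\bW$ is absolutely continuous. Then so is $\bZ$, and almost surely there are no ties among distances. The first lemma shows that a sum along the edges has small variance if its kernel is small on typical edges.

\begin{lemma}[Sums along edges]\label{lem:stab}
Let $u$ and $\phi$ be bounded functions.
\begin{enumerate}[label=(\roman*)]
\item $\E|u(\bV_{J(1)})-u(\bV_1)|\to0$, and the same holds with $J'$ in place of $J$.
\item With $C$ depending only on $d$,
\[
\var\Big\{\sum_{i=1}^n\phi(O_i,O_{J(i)})\Big\}\le Cn\,\E\big\{\phi^2(O_1,O_{J(1)})+\phi^2(O_1,O_{J'(1)})\big\}.
\]
\end{enumerate}
\end{lemma}

The second lemma describes the graphs at one vertex. It involves the constants
\begin{align}
\fq_d&=\frac{\omega_d}{\lambda\{\calB(\boldsymbol 0,1)\cup\calB(\bv,1)\}}\quad(|\bv|=1),\label{eq:q}\\
\fo_d&=\iint_{\max(|\bv_1|,|\bv_2|)<|\bv_1-\bv_2|}\exp\big[-\lambda\{\calB(\bv_1,|\bv_1|)\cup\calB(\bv_2,|\bv_2|)\}\big]\d\bv_1\d\bv_2 .\label{eq:o}
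\end{align}
The two balls in \eqref{eq:q} meet in two caps of height $1/2$. Hence $\fq_d=\{2-I_{3/4}(\frac{d+1}2,\frac12)\}^{-1}$, with $I_x(\cdot,\cdot)$ the regularized incomplete beta function, which is the form used by \citet{GHL}.

\begin{lemma}[The two graphs at one vertex]\label{lem:local}
Let $u$ and $\chi$ be bounded functions.
\begin{enumerate}[label=(\roman*)]
\item For either graph,
\[
\E\{(D_1-1)u(O_1)\}\to0,\quad \E\{(D_1-1)^2u(O_1)\}\to\fo_d\,\E u(O),\quad \E\{I_1u(O_1)\}\to\fq_d\,\E u(O).
\]
\item Let $\Xi_n=\chi(O_1,O_{N(1)})+\sum_{j:N(j)=1}\chi(O_j,O_1)$ be the sum of $\chi$ over the edges of $N$ at vertex $1$. Then
\[
\E\{(D_1^M-1)\,u(O_1)\,\Xi_n\}\to0,\qquad \pi_n:=\P\{N(1)=M(1)\text{ or }N(M(1))=1\}\to0 .
\]
\end{enumerate}
\end{lemma}

\section{Theory}\label{sec:theory}

\subsection{CLT}

We work under two assumptions.

\begin{assumption}\label{ass:Y}
$F_Y$ is continuous, and $Y$ is not almost surely a function of $\bZ$.
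\end{assumption}

\begin{assumption}\label{ass:W}
$(\bX,\bZ)$ is absolutely continuous.
\end{assumption}

The second part of Assumption~\ref{ass:Y} makes $\kappa>0$, so that $T$ is defined. Both assumptions follow from Assumptions 4.1--4.5 of \citet{GHL}, which further require a continuous density and almost everywhere continuous regression functions.

Given $\bW$, draw $\barY,\barY',\barY''$ from the law of $Y$ given $\bW$, and $\tY,\tY',\tY''$ from the law of $Y$ given $\bZ$, independently of each other and of $Y$. Subscripts $1$ and $2$ mark independent copies of this whole collection.

\begin{theorem}[CLT of $\tT_n$]\label{thm:main}
Under Assumptions~\ref{ass:Y} and \ref{ass:W}, $\sqrt n\,(\tT_n-\E\tT_n)\conD N(0,\sigma^2)$, where
\[
\sigma^2=\lim_{n\to\infty}n\var(\tT_n)=\sigma_1^2+(1-T)^2\sigma_2^2-2(1-T)\sigma_{1,2},
\]
and $\sigma_1^2$, $\sigma_2^2$, $\sigma_{1,2}$ are the limits of $n\var(A_n^M)$, $n\var(A_n^N)$, $n\cov(A_n^M,A_n^N)$. These limits exist and have the following closed forms. First,
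\begin{equation}\label{eq:s2}
\sigma_2^2=(1+\fq_q)T_1+(2-2\fq_q+\fo_q)T_2-(2-\fq_q+\fo_q)T_3+4T_4-2T_5+T_6-4T_7,
\end{equation}
where
\begin{align*}
T_1&=\E\{F_Y^2(Y\wedge\tY)\}, & T_2&=\E\{F_Y(Y\wedge\tY)F_Y(Y\wedge\tY')\},\\
T_3&=\E\{F_Y(Y\wedge\tY)F_Y(\tY'\wedge\tY'')\}, & T_4&=\E\{\Ind(Y_1\le Y_2\wedge\tY_2)F_Y(Y_1\wedge\tY_1)\},\\
T_5&=\E\{\Ind(Y_1\le Y_2\wedge\tY_2)F_Y(\tY_1\wedge\tY_1')\}, & T_6&=\E\{F_Y(Y_1\wedge\tY_1\wedge Y_2\wedge\tY_2)\},\\
T_7&=\{\E F_Y(Y\wedge\tY)\}^2 .
\end{align*}
Second, $\sigma_1^2$ is given by \eqref{eq:s2} with $p+q$ in place of $q$ and bars in place of tildes. Third,
\begin{equation}\label{eq:s12}
\sigma_{1,2}=4U_1-2U_2-U_3+2U_4-U_5+2U_6-U_7+U_8-4U_9,
\end{equation}
where
\begin{align*}
U_1&=\E\{F_Y(Y\wedge\barY)F_Y(Y\wedge\tY)\}, & U_2&=\E\{F_Y(Y\wedge\tY)F_Y(\barY\wedge\barY')\},\\
U_3&=\E\{F_Y(Y\wedge\barY)F_Y(\tY\wedge\tY')\}, & U_4&=\E\{\Ind(Y_1\le Y_2\wedge\tY_2)F_Y(Y_1\wedge\barY_1)\},\\
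U_5&=\E\{\Ind(Y_1\le Y_2\wedge\tY_2)F_Y(\barY_1\wedge\barY_1')\}, & U_6&=\E\{\Ind(Y_1\le Y_2\wedge\barY_2)F_Y(Y_1\wedge\tY_1)\},\\
U_7&=\E\{\Ind(Y_1\le Y_2\wedge\barY_2)F_Y(\tY_1\wedge\tY_1')\}, & U_8&=\E\{F_Y(Y_1\wedge\barY_1\wedge Y_2\wedge\tY_2)\},\\
U_9&=\E F_Y(Y\wedge\barY)\cdot\E F_Y(Y\wedge\tY).
\end{align*}
\end{theorem}

\begin{remark}
The unconditional coefficient $\xi_n(Y,\bV)$ equals $6n^2A_n^J/(n^2-1)$ minus a constant. Thus $36\sigma_1^2$ and $36\sigma_2^2$ are the limiting variances of $\sqrt n\,\xi_n(Y,(\bX,\bZ))$ and $\sqrt n\,\xi_n(Y,\bZ)$, respectively. These two labels are interchanged in the printed statement of \citet[Theorem 4.1]{GHL}. The pairing above is the one that their definitions require.
\end{remark}

\subsection{Structure of the limiting variance}

The proof produces the variance in a more compact form. Using a regular conditional distribution, define
\begin{gather*}
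e(t)=\Ind(Y\ge t),\qquad g(t)=G_{\bV}(t)=\P(Y\ge t\mid\bV),\qquad h(t)=\E\,G_{\bV}^2(t),\\
c_{\bV}(s,t)=\cov\{e(s),e(t)\mid\bV\}=G_{\bV}(s\vee t)-G_{\bV}(s)G_{\bV}(t),
\end{gather*}
and set
\begin{align*}
\ell&=\ell(O)=h(Y)+2\langle e,g\rangle-\|g\|^2,\\
\nu&=\fo_d\,\E\langle g,e-g\rangle^2+(1+\fq_d)\,\E\iint c_{\bV}^2(s,t)\d\P_Y(s)\d\P_Y(t).
\end{align*}
We shall prove that
\begin{equation}\label{eq:compact}
\sigma_1^2=\var(\ell^M)+\nu^M,\qquad \sigma_2^2=\var(\ell^N)+\nu^N,\qquad \sigma_{1,2}=\cov(\ell^M,\ell^N).
\end{equation}

\begin{corollary}[Nondegeneracy]\label{cor:pos}
Under Assumptions~\ref{ass:Y} and \ref{ass:W},
\[
\sigma^2=\var\{\ell^M-(1-T)\ell^N\}+\nu^M+(1-T)^2\nu^N,
\]
and $\sigma^2>0$ if and only if $T<1$. Under conditional independence, $\sigma^2=\nu^M+\nu^N$.
\end{corollary}

\appendix

\section{Proofs of Lemmas \ref{lem:stab} and \ref{lem:local}}\label{app:lemmas}

We use three standard facts throughout.

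\paragraph*{Bounded degree.} Each vertex $j$ is the first or second NN of at most $K=K(d)$ others. Indeed, cover $\R^d$ by finitely many cones with apex $\bV_j$ and angular diameter less than $\pi/3$. In each cone, only the two points closest to the apex can have $j$ as first or second NN. Deleting the observation $O_j$ removes the edges at $j$ and redirects those that entered $j$ to second NNs. So at most $2K+1$ edges are removed or created.

\paragraph*{Exchangeability.} Let $\zeta_i$ be bounded and computed from vertex $i$ by a rule that ignores the labeling of the sample. Then, for each $j$,
\begin{equation}\label{eq:exch}
\E\sum_{i:J(i)=j}\zeta_i=\E\zeta_1,
\end{equation}
because the left side does not depend on $j$ and its sum over $j$ is $n\E\zeta_1$.

\paragraph*{Efron--Stein inequality} \citep[Section 3.1]{BLM}. If $S$ is a bounded function of $O_1,\dots,O_n$, and each $S^{(j)}$ is a bounded function of $(O_i)_{i\ne j}$, then
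\begin{equation}\label{eq:ES}
\var(S)\le\sum_{j=1}^n\E(S-S^{(j)})^2 .
\end{equation}
For symmetric statistics $S_n$ of the first $n$ observations, this gives $\var(S_n)\le n\E(S_n-S_{n-1})^2$.

\subsection{Proof of Lemma \ref{lem:stab}}

\begin{proof}
(i) Every ball around $\bV_1$ has positive mass almost surely, so $\bV_{J(1)}$ and $\bV_{J'(1)}$ tend to $\bV_1$ in probability. This settles the case of bounded continuous $u$. Such functions are dense in $L^1(\P_{\bV})$, and the general case follows because, for any integrable $v$,
\[
\E|v(\bV_{J(1)})|=\frac1n\,\E\sum_i|v(\bV_{J(i)})|\le K\,\E|v(\bV_1)|,
\]
and likewise for $J'$.

(ii) Call the sum $S_n$. Then
\[
S_n-S_{n-1}=\phi(O_n,O_{J(n)})+\sum_{i:J(i)=n}\big\{\phi(O_i,O_{J(i)})-\phi(O_i,O_{J'(i)})\big\}.
\]
There are at most $2K+1$ values of $\phi$ on the right. Apply Cauchy--Schwarz, then \eqref{eq:exch}, then \eqref{eq:ES}.
\end{proof}

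\subsection{Proof of Lemma \ref{lem:local}}

\begin{proof}
\emph{The limiting graph.} Add the origin to a Poisson process $\Pi$ of constant intensity $\theta>0$ on $\R^d$, and form the NNG. Let $D\le K$ be the in-degree of the origin, and let $I$ indicate that the origin is the NN of its NN. By scaling, the law of $(D,I)$ does not depend on $\theta$. The Mecke formula \citep[Chapter 4]{LP} states that, for $\Phi\ge0$,
\[
\E\sum_{\bv_1,\dots,\bv_k\in\Pi\text{ distinct}}\Phi(\bv_1,\dots,\bv_k,\Pi\setminus\{\bv_1,\dots,\bv_k\})=\theta^k\int\E\,\Phi(\bv_1,\dots,\bv_k,\Pi)\d\bv_1\cdots\d\bv_k .
\]
With $k=1$, the expected number of edges longer than $r$ that enter the origin is
\begin{equation}\label{eq:tail}
\int_{|\bv|>r}\theta\exp(-\theta\omega_d|\bv|^d)\d\bv=\exp(-\theta\omega_dr^d).
\end{equation}
Taking $r=0$ gives $\E D=1$. With $\theta=1$, the same formula gives
\[
\E I=\int\exp\big[-\lambda\{\calB(\boldsymbol 0,|\bv|)\cup\calB(\bv,|\bv|)\}\big]\d\bv=\fq_d,\qquad \E(D-1)^2=\E\{D(D-1)\}=\fo_d .
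\]
It therefore suffices to prove that $\pi_n\to0$ and that
\begin{equation}\label{eq:goal}
\E\{\varphi(D_1,I_1)\,u(O_1)\,\Theta_n\}\to0\qquad\text{whenever }\E\varphi(D,I)=0 .
\end{equation}
Here $\varphi$ is a function on $\{0,\dots,K\}\times\{0,1\}$, and either $\Theta_n=1$, or $J=M$ and $\Theta_n=\Xi_n$. All these variables are uniformly bounded.

\emph{Long edges.} Fix $r>0$. Call an edge $i\to J(i)$ \emph{long} if $|\bV_i-\bV_{J(i)}|>rn^{-1/d}$, each graph using its own dimension $d$. Let $f$ be the density of $\bV$. By Lebesgue's differentiation theorem and bounded convergence, the probability that the edge leaving vertex $1$ is long tends to
\[
\delta^J(r):=\E\exp\{-f(\bV)\omega_dr^d\},
\]
and $\delta^J(r)\to0$ as $r\to\infty$. By \eqref{eq:exch}, the expected number of long edges entering vertex $1$ has the same limit. Let $D_1^r,I_1^r,\Theta_n^r$ be computed with the long edges ignored, and let $D^r,I^r$ be computed in the Poisson graph with the edges longer than $r$ ignored.

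\emph{Coupling.} Take $J=M$, so that $d=p+q$. Condition on $O_1=o$, with covariates $\bw$ and $\bz$. For almost every $o$, the point $\bw$ is a Lebesgue point of $f$ with $\theta:=f(\bw)>0$, and $\bz$ is a Lebesgue point of the density of $\bZ$. Consider the following ball and slab in the space of observations:
\[
A=\{o':|\bw'-\bw|\le2rn^{-1/d}\},\qquad B=\{o':|\bz'-\bz|\le2rn^{-1/q}\}.
\]
Both have $\P_O$-mass $O(1/n)$. The pair $(D_1^r,I_1^r)$ is determined by the $\bW$-coordinates of the sample points in $A$, and $\Theta_n^r$ by the sample points in $B$.

In the coordinates $\bv=n^{1/d}(\bw'-\bw)$, the set $A$ becomes $\calB(\boldsymbol 0,2r)$, and $n\P_{\bW}$ has density $f(\bw+n^{-1/d}\bv)$. This density tends to $\theta$ in $L^1(\calB(\boldsymbol 0,2r))$. The set $B$ becomes a slab of half-width $2rn^{1/d-1/q}$, which tends to $0$ because $d>q$. Hence
\begin{equation}\label{eq:thin}
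n\P_O(A\cap B)\to0 .
\end{equation}

The total variation distance between $\mathrm{Bin}(m,\rho)$ and $\mathrm{Poi}(m\rho)$ is at most $m\rho^2$ \citep{LeCam}. So, outside an event of probability $O(1/n)$, the points $O_2,\dots,O_n$ that fall in $A\cup B$ can be coupled to coincide with a Poisson process of intensity $(n-1)\P_O$ on $A\cup B$. By \eqref{eq:thin}, this process has no point in $A\cap B$ with probability tending to one. Its restrictions to $A\setminus B$ and to $B$ are independent.

The intensity of the restriction to $A\setminus B$, in the coordinates $\bv$, tends to $\theta$ in $L^1(\calB(\boldsymbol 0,2r))$. Two Poisson processes can be coupled to agree except with probability at most the $L^1$ distance of their intensities, by sharing the common part. Consequently,
\[
\E\{\varphi(D_1^r,I_1^r)\,\Theta_n^r\mid O_1=o\}-\E_\theta\{\varphi(D^r,I^r)\}\,\E(\Theta_n^r\mid O_1=o)\to0,
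\]
where $\E_\theta$ refers to intensity $\theta$. For $J=N$ and $\Theta_n=1$, the same argument applies with $\bZ$ in place of $\bW$ and $B=\emptyset$.

\emph{Conclusion.} Since $\E\varphi(D,I)=0$, \eqref{eq:tail} gives $|\E_\theta\varphi(D^r,I^r)|\le C\exp(-\theta\omega_dr^d)$. Multiply the last display by $u(o)$, integrate over $o$, and restore the long edges. This yields
\[
\limsup_{n\to\infty}\big|\E\{\varphi(D_1,I_1)u(O_1)\Theta_n\}\big|\le C\{\delta^M(r)+\delta^N(r)\},
\]
with $C$ independent of $r$. On the event defining $\pi_n$, either some edge at vertex $1$ is long, or $O_{M(1)}\in A\cap B$. By \eqref{eq:thin} and bounded convergence, $\limsup_n\pi_n$ obeys the same bound. Let $r\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Let $e_i,g_i$ be the values of $e,g$ at $O_i$. Put $\varepsilon_i=e_i-g_i$ and
\[
a_i=\langle g_i,\varepsilon_i\rangle,\qquad b_{ij}=\langle\varepsilon_i,\varepsilon_j\rangle,\qquad \psi(O_i,O_j)=a_j-a_i+b_{ij}.
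\]
These quantities are bounded. The \emph{graph term} is
\begin{equation}\label{eq:Gamma}
\Gamma_n=\sum_{i=1}^n\psi(O_i,O_{J(i)})=\sum_{i=1}^n\big\{(D_i-1)a_i+b_{iJ(i)}\big\}.
\end{equation}
The proof has three steps.
\begin{description}
\item[Step (1).] For either graph,
\begin{equation}\label{eq:rep}
\var\Big\{nA_n-\sum_{i=1}^n\ell(O_i)-\Gamma_n\Big\}=o(n).
\end{equation}
\item[Step (2).] The limits $\sigma_1^2,\sigma_2^2,\sigma_{1,2}$ exist and satisfy \eqref{eq:compact}, \eqref{eq:s2} and \eqref{eq:s12}.
\item[Step (3).] The statistic
\[
\Sigma_n=\sum_{i=1}^n\{\ell^M(O_i)-(1-T)\ell^N(O_i)\}+\Gamma_n^M-(1-T)\Gamma_n^N
\]
satisfies $n^{-1/2}(\Sigma_n-\E\Sigma_n)\conD N(0,\sigma^2)$.
\end{description}
By \eqref{eq:tT} and \eqref{eq:rep}, $\var(n\tT_n-\Sigma_n)=o(n)$. So the three steps prove the theorem.

\subsection{Proof of Step (1)}

\begin{proof}
We first remove the ranks. Define
\[
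H_n(t)=\sum_{i=1}^n\{\Ind(t\le Y_i\wedge Y_{J(i)})-h(t)\},\qquad \mu_n=\sum_{k=1}^n(\delta_{Y_k}-\P_Y),\qquad B_n=\int H_n\d\mu_n .
\]
Since $R_i\wedge R_j=\sum_k\Ind(Y_k\le Y_i\wedge Y_j)$ and $F_Y(Y_i\wedge Y_j)=\langle e_i,e_j\rangle$,
\begin{equation}\label{eq:ranks}
nA_n=\sum_{i=1}^n\langle e_i,e_{J(i)}\rangle+\sum_{i=1}^nh(Y_i)-n\E h(Y)+\frac{B_n}{n}.
\end{equation}
To bound the variance of $B_n$, write
\[
B_n-B_{n-1}=\int(H_n-H_{n-1})\d\mu_n+\int H_{n-1}\d(\delta_{Y_n}-\P_Y).
\]
The function $H_n-H_{n-1}+h$ is a signed sum of at most $2K+1$ indicators of half-lines $(-\infty,y]$, and $h$ is a mixture of such indicators. So the first integral is at most $(2K+2)\sup_y|\mu_n((-\infty,y])|$ in absolute value. Its second moment is $o(n^2)$ by the Glivenko--Cantelli theorem.

As $Y_n$ is independent of $H_{n-1}$, the second integral has second moment at most $\int\E H_{n-1}^2(t)\d\P_Y(t)$. For each $t$, Lemma~\ref{lem:stab} gives
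\[
\var H_n(t)=O(n),\qquad \E H_n(t)=n\,\E\big[g_1(t)\{g_{J(1)}(t)-g_1(t)\}\big]=o(n).
\]
Since $|H_n|\le n$, this second moment is also $o(n^2)$, by bounded convergence. Now \eqref{eq:ES} gives $\var(B_n/n)=o(n)$.

We next center the edge weights. Substituting $e_i=g_i+\varepsilon_i$ and $e_j=g_j+\varepsilon_j$ verifies the identity
\begin{equation}\label{eq:identity}
\langle e_i,e_j\rangle=2\langle e_i,g_i\rangle-\|g_i\|^2+\psi(O_i,O_j)+\langle e_i-\varepsilon_j,\;g_j-g_i\rangle .
\end{equation}
Call the last term $\phi(O_i,O_j)$, so that $|\phi(O_i,O_j)|\le2\|g_j-g_i\|$. Lemma~\ref{lem:stab}(i), applied for each $t$, and bounded convergence give $\E\|g_{J(1)}-g_1\|^2\to0$, and likewise for $J'$. By Lemma~\ref{lem:stab}(ii), $\sum_i\phi(O_i,O_{J(i)})$ has variance $o(n)$. Inserting \eqref{eq:identity} into \eqref{eq:ranks} proves \eqref{eq:rep}.
\end{proof}

\subsection{Proof of Step (2)}

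\begin{proof}
Given $\calV$, the graph $J$ is fixed, the observations are independent, and each $\varepsilon_i$ has mean zero. Hence, conditionally on $\calV$:
\begin{itemize}
\item $a_i$ is orthogonal to every function of the observations that does not involve $O_i$;
\item for $i\ne j$, $b_{ij}$ is orthogonal to every function that does not involve both $O_i$ and $O_j$.
\end{itemize}
In particular $\E\Gamma_n=0$. By \eqref{eq:Gamma} and exchangeability, every bounded symmetric statistic $S$ satisfies
\[
n^{-1}\cov(\Gamma_n,S)=\E\big[\{(D_1-1)a_1+b_{1J(1)}\}S\big].
\]
We apply this to three choices of $S$.

\emph{An i.i.d.\ sum.} For bounded $u$, orthogonality and Lemma~\ref{lem:local}(i) give
\[
n^{-1}\cov\Big\{\Gamma_n,\sum_iu(O_i)\Big\}=\E\{(D_1-1)a_1u(O_1)\}\to0 .
\]

\emph{The other graph term.} Take $J=M$ and $S=\Gamma_n^N$. Both graphs are fixed given $\bW_1,\dots,\bW_n$. Only the edges of $N$ at vertex $1$ contribute against $a_1^M$. Only the at most two edges of $N$ that join $1$ and $M(1)$ contribute against $b^M_{1M(1)}$. So Lemma~\ref{lem:local}(ii), with $\chi=\psi^N$, gives
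\[
n^{-1}\cov(\Gamma_n^M,\Gamma_n^N)=\E\{(D_1^M-1)\,a_1^M\,\Xi_n\}+O(\pi_n)\to0 .
\]

\emph{The same graph term.} Since $b_{ij}=b_{ji}$, orthogonality gives
\[
n^{-1}\var(\Gamma_n)=\E\{(D_1-1)^2a_1^2\}+\E\{(1+I_1)\,b_{1J(1)}^2\}.
\]
Moreover,
\[
\E(b_{1J(1)}^2\mid\calV)=\iint c_{\bV_1}(s,t)\,c_{\bV_{J(1)}}(s,t)\d\P_Y(s)\d\P_Y(t).
\]
By Lemma~\ref{lem:stab}(i), applied for each $(s,t)$, replacing $\bV_{J(1)}$ by $\bV_1$ here costs $o(1)$ in $L^1$. Lemma~\ref{lem:local}(i) then gives $n^{-1}\var(\Gamma_n)\to\nu$.

These three limits and \eqref{eq:rep} prove \eqref{eq:compact}. They also show that $n^{-1}\var(\Sigma_n)\to\sigma^2$.

It remains to expand \eqref{eq:compact}. Write $\ell=\eta+2\alpha-\beta$, where $\eta=h(Y)$, $\alpha=\langle e,g\rangle$ and $\beta=\|g\|^2$. Then $\E(\alpha\mid\bV)=\beta$ and $\E\eta=\E\beta$, so $\E\ell=2\E\alpha$. For the graph $M$,
\[
\alpha^M=\E\{F_Y(Y\wedge\barY)\mid O\},\qquad \beta^M=\E\{F_Y(\barY\wedge\barY')\mid O\},\qquad h^M(t)=\P(Y\wedge\barY\ge t),
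\]
and the same holds for $N$ with tildes. Integrating out the auxiliary variables therefore gives
\begin{align*}
U_1&=\E(\alpha^M\alpha^N), & U_2&=\E(\beta^M\alpha^N), & U_3&=\E(\alpha^M\beta^N)=\E(\beta^M\beta^N),\\
U_4&=\E(\alpha^M\eta^N), & U_5&=\E(\beta^M\eta^N), & U_6&=\E(\eta^M\alpha^N),\\
U_7&=\E(\eta^M\beta^N), & U_8&=\E(\eta^M\eta^N), & U_9&=\E\alpha^M\,\E\alpha^N .
\end{align*}
Multiplying out $\cov(\ell^M,\ell^N)$ yields \eqref{eq:s12}. In the same way, for a single graph,
\[
(T_2,T_3,T_4,T_5,T_6,T_7)=\big(\E\alpha^2,\ \E(\alpha\beta),\ \E(\alpha\eta),\ \E(\beta\eta),\ \E\eta^2,\ (\E\alpha)^2\big),
\]
and $\E\beta^2=T_3$. Hence
\[
\var(\ell)=4T_2-3T_3+4T_4-2T_5+T_6-4T_7,\qquad \E\langle g,e-g\rangle^2=\E(\alpha-\beta)^2=T_2-T_3 .
\]
Finally, the three terms of
\[
c_{\bV}^2(s,t)=g^2(s\vee t)-2g(s\vee t)g(s)g(t)+g^2(s)g^2(t)
\]
have expected integrals $T_1$, $-2T_2$ and $T_3$. So $\nu=\fo_d(T_2-T_3)+(1+\fq_d)(T_1-2T_2+T_3)$. Adding $\var(\ell)$ gives \eqref{eq:s2} and its analogue for $\sigma_1^2$.
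\end{proof}

\subsection{Proof of Step (3)}

We use the martingale CLT in the following form \citep[Theorem 2.3]{McLeish}. If each row of an array $(\Delta_{n,s})$ is a martingale difference sequence, $|\Delta_{n,s}|\le C$, and $n^{-1}\sum_s\Delta_{n,s}^2\to\sigma^2>0$ in probability, then $n^{-1/2}\sum_s\Delta_{n,s}\conD N(0,\sigma^2)$.

\begin{proof}
If $\sigma^2=0$, the claim follows from Chebyshev's inequality, so suppose that $\sigma^2>0$. For $0\le s\le3n$, let $\calF_s$ be generated by the first $s$ entries of the list
\[
\bZ_1,\dots,\bZ_n,\quad\bX_1,\dots,\bX_n,\quad Y_1,\dots,Y_n .
\]
Put $\Delta_s=\E(\Sigma_n\mid\calF_s)-\E(\Sigma_n\mid\calF_{s-1})$, so that $\Sigma_n-\E\Sigma_n=\sum_s\Delta_s$.

For fixed $i\ne j$, let $\psi_s^{ij}=\E\{\psi(O_i,O_j)\mid\calF_s\}$. By independence, this is a bounded function of $(O_i,O_j)$ alone, and it changes with $s$ only at steps that reveal a part of $O_i$ or $O_j$. For either graph and every $s$,
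\[
\E\{\psi(O_i,O_{J(i)})\mid\calF_s\}=\psi_s^{iJ(i)} .
\]
Indeed, $\calV$ is $\calF_n$ or $\calF_{2n}$. If $\calF_s\supseteq\calV$, then $J(i)$ is $\calF_s$-measurable. If $\calF_s\subseteq\calV$, then both sides vanish, because $\E\{\psi(O_i,O_j)\mid\calV\}=0$ for all $i\ne j$.

Suppose that step $s$ reveals a part of $O_k$. Then $\Delta_s$ is a bounded function of $O_k$, plus one term for each edge $i\to j$ at $k$ in either graph. That term is $\psi_s^{ij}-\psi_{s-1}^{ij}$, multiplied by $1$ for $M$ and by $-(1-T)$ for $N$. The degree bound gives $|\Delta_s|\le C$.

Let $Q_n=\sum_s\Delta_s^2$. Define $Q_n^{(j)}$ by the same formulas, omitting the three steps of $O_j$ and using the graphs built without $O_j$. The increments belonging to a vertex $k\ne j$ are unchanged unless $k$ is an endpoint of a removed or created edge. The number of such $k$ is bounded, so $|Q_n-Q_n^{(j)}|\le C$. By \eqref{eq:ES}, $\var(Q_n)\le Cn$. Also $\E Q_n/n=\var(\Sigma_n)/n\to\sigma^2$ by Step (2). Thus $Q_n/n\to\sigma^2$ in probability, and the martingale CLT applies.
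\end{proof}

\section{Proof of Corollary \ref{cor:pos}}\label{app:cor}

\begin{proof}
The formula for $\sigma^2$ follows from \eqref{eq:compact}. Under conditional independence, $T=0$ and $\ell^M=\ell^N$, which gives the last claim.

Since $\E\int c_{\bZ}(t,t)\d\P_Y(t)=\kappa>0$, the covariance operator with kernel $c_{\bZ}$ has positive trace, and so is nonzero, with positive probability. Hence $\nu^N>0$, and $\sigma^2>0$ when $T<1$. When $T=1$, the law of total variance gives $\E\|e-g^M\|^2=\kappa-\tau=0$. Then $\nu^M=0$ and $\ell^M=\{1-F_Y(Y)\}+F_Y(Y)=1$ almost surely, so $\sigma^2=0$.
\end{proof}

\end{document}
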